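\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}

\title[Maximal subgroups and the exchange property]{Generating sets of minimal size, maximal subgroups and the exchange property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

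\begin{abstract}
Let $G$ be a finite group and $d(G)$ its minimal number of generators. Lucchini and Medina Capilla showed that $G$ is solvable if its generating sets of size $d(G)$ obey the basis exchange axiom. They also conjectured that every maximal subgroup of a finite group $G$ contains all but one of the elements of some generating set of size $d(G)$. We prove this conjecture and show, more generally, that an $\ell$-maximal subgroup contains all but at most $\ell$ of the elements of such a set. We then prove that $G$ is solvable as soon as the exchange axiom holds whenever the $d(G)-1$ retained generators lie in one fixed maximal subgroup $M$, and we classify the pairs $(G,M)$ for which this happens.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $d=d(G)$ be the least number of elements needed to generate it.

\begin{definition}
Let $M$ be a maximal subgroup of $G$. We say that $G$ has the \emph{exchange property at $M$} if, whenever
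\[
\langle x_1,\dots,x_d\rangle=\langle y_1,\dots,y_d\rangle=G\quad\text{and}\quad x_2,\dots,x_d\in M,
\]
there is an index $j$ with $\langle y_j,x_2,\dots,x_d\rangle=G$.
\end{definition}

Requiring this at every maximal subgroup gives the minimal generating set exchange (MGSE) property, which says that the generating sets of size $d$ are the bases of a matroid. Cameron, Lakshmanan and Ajith \cite{cam} asked which groups have it. Lucchini \cite{alars} found the solvable ones. They are the cyclic groups, the $p$-groups, and the groups with $G/\Phi(G)\cong V^\delta\rtimes C_p$, where $p$ is a prime, $\delta\geq 1$ and $V$ is a faithful irreducible $C_p$-module. Lucchini and Medina Capilla \cite[Theorem 1.2]{lmc} then proved that the MGSE property forces solvability. Our first result shows that one maximal subgroup, chosen arbitrarily, is enough.

\begin{theorem}\label{thm:exchange}
Let $M$ be a maximal subgroup of a non-cyclic finite group $G$. If $G$ has the exchange property at $M$, then $G$ is solvable. More precisely:
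\begin{enumerate}
\item If $M$ is normal, of index $p$, then $G$ has the exchange property at $M$ if and only if $y^p\in\Phi(G)$ for all $y\in G\setminus M$. In this case $M/\Phi(G)$ is abelian.
\item If $M$ is not normal, then the following are equivalent:
\begin{enumerate}[(a)]
\item $G$ has the exchange property at $M$;
\item $G$ has the MGSE property;
\item $G/\Phi(G)\cong V^\delta\rtimes C_p$, with $p$ a prime, $\delta\geq1$ and $V$ a faithful irreducible $C_p$-module.
\end{enumerate}
\end{enumerate}
\end{theorem}

The main difficulty is to show that the hypothesis is never vacuous, that is, that $M$ does contain $d-1$ elements of a generating set of size $d$. As in \cite{lmc}, for $H\leq G$ let $\mathscr D_H(G)$ be the largest value of $|X\cap H|$ as $X$ ranges over the generating sets of size $d(G)$, and let $\mathscr D(G)$ be the minimum of $\mathscr D_M(G)$ over the maximal subgroups $M$. Recall that $G/M_G$ is then a primitive group. It is of type 1 if it has an abelian minimal normal subgroup, of type 2 if it is monolithic with non-abelian socle, and of type 3 if it has two minimal normal subgroups \cite[Section 1.1]{classes}.

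Lucchini and Medina Capilla \cite[Theorem 1.3]{lmc} proved that $\mathscr D_M(G)\geq d(G)-2$. They obtained $\mathscr D_M(G)=d(G)-1$ for types 1 and 3, and for type 2 when $d(G)>d(G/M_G)$ or $G/M_G$ is cyclic modulo its socle, and they conjectured that this equality always holds. We prove a stronger statement. Call $H$ an \emph{$\ell$-maximal} subgroup of $G$ if there is a chain $H=H_\ell<\dots<H_1<H_0=G$ in which each term is maximal in the next.

\begin{theorem}\label{thm:chain}
If $H$ is an $\ell$-maximal subgroup of a finite group $G$, then
\[
\mathscr D_H(G)\geq d(G)-\ell .
\]
\end{theorem}

Elementary abelian groups attain the bound for all $\ell\leq d(G)$. The case $\ell=1$ is the conjecture.

\begin{corollary}\label{cor:conj}
Every non-trivial finite group $G$ satisfies $\mathscr D(G)=d(G)-1$.
\end{corollary}

The heart of the proof is the case of a primitive group of type 2, with socle $N=S^n$. It is known that a generating set modulo $N$ can be turned into a generating set by changing two of its elements within their cosets \cite{lm,delu,lt}, and we need to change only one. For $n\geq2$ we show that a suitable generator can be changed at random (Proposition \ref{prop:lift}). Proper supplements of $N$ are sorted by their intersection with $N$, as in the work of Lucchini and Morini \cite{lmo} and of Detomi and Lucchini \cite{delu}, and fixed point ratios are used in the manner of Guralnick and Kantor \cite{gk}. The additional point is that one random element already induces two independent random automorphisms of a simple factor.

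For $n=1$ we combine the theorem of Burness, Guralnick and Harper on $\frac32$-generation \cite{bgh} with the structure of $\Out(S)$. This case would also follow from a version of their theorem for arbitrary cosets of $S$ in $\Aut(S)$, which is reported without proof in the introduction of \cite{fgg}. We do not rely on that version. The passage from $\ell=1$ to arbitrary $\ell$ adapts a counting argument of Lucchini and Thakkar \cite{lt}. Our results depend on the classification of the finite simple groups.

\section{Proof of Theorem \ref{thm:exchange}}

The following known results are used throughout the paper.

\begin{theorem}\label{thm:known}
Let $G$ be a finite group.
\begin{enumerate}[(i)]
\item \textup{(Gasch\"utz \cite{gas})} If $K\trianglelefteq G$ and $d\geq d(G)$, then every generating $d$-tuple of $G/K$ lifts to a generating $d$-tuple of $G$.
\item \textup{(Lucchini and Menegazzo \cite{lm})} If $G$ is non-cyclic and has a unique minimal normal subgroup $N$, then $d(G)=\max(2,d(G/N))$.
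\item \textup{(Burness, Guralnick and Harper \cite{bgh})} If all proper quotients of $G$ are cyclic, then each non-trivial element of $G$ belongs to a generating pair.
\item \textup{(Hughes, Thompson and Kegel, see \cite{kegel})} If $K\trianglelefteq G$ has prime index $p$ and all elements of $G\setminus K$ have order $p$, then $K$ is nilpotent.
\end{enumerate}
\end{theorem}

We refer to (i) as Gasch\"utz's lemma. We begin by restating the exchange condition.

\begin{lemma}\label{lem:unique}
Let $G=\langle x_1,\dots,x_d\rangle$, where $d=d(G)\geq2$, and put $X=\langle x_2,\dots,x_d\rangle$. Then every generating $d$-tuple of $G$ has an entry $y$ with $\langle y,X\rangle=G$ if and only if $X$ lies in a unique maximal subgroup of $G$.
\end{lemma}

\begin{proof}
The set $F=\{y\in G:\langle y,X\rangle\neq G\}$ is the union of the maximal subgroups containing $X$. The first condition says that no generating $d$-tuple has all its entries in $F$. This clearly holds if $F$ is a maximal subgroup.

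Assume that it holds and that $X$ lies in distinct maximal subgroups $L_1$ and $L_2$. If $g\in L_i$, then $X^g\subseteq F$, so $\langle y,x_2^g,\dots,x_d^g\rangle\neq G$ for all $y\in F$. This means that $F\subseteq F^g$. Hence $F$ is invariant under conjugation by $\langle L_1,L_2\rangle=G$. Since $XF=F$, it follows that $WF=F$, where $W$ is the normal closure of $X$. Now $WL_i\subseteq F\neq G$, so $W\leq L_i$. The group $G/W$ is cyclic, so we may write $L_i/W=\langle y_iW\rangle$. By Gasch\"utz's lemma, $(y_1W,y_2W,W,\dots,W)$ lifts to a generating $d$-tuple of $G$. Its entries lie in $L_1\cup L_2\subseteq F$, a contradiction.
\end{proof}

Thus, for non-cyclic $G$, the exchange property at $M$ is equivalent to the following:
\begin{equation}\label{eq:star}
\begin{gathered}
\text{if }\langle x_1,\dots,x_d\rangle=G\text{ and }x_2,\dots,x_d\in M,\\
\text{then }\langle y,x_2,\dots,x_d\rangle=G\text{ for all }y\in G\setminus M.
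\end{gathered}
\end{equation}

\begin{lemma}\label{lem:quot}
Let $K\trianglelefteq G$ with $K\leq M$. If $G$ has the exchange property at $M$, then $G/K$ has it at $M/K$. The converse holds when $K=\Phi(G)$.
\end{lemma}

\begin{proof}
Given two generating tuples of $G/K$ as in the definition, extend them by trivial entries to length $d(G)$ and lift them by Gasch\"utz's lemma. The entry $y_j$ supplied by the exchange property lies outside $M$, so it is not one of the added entries. The last assertion holds because a set generates $G$ if and only if it does so modulo $\Phi(G)$.
\end{proof}

For the rest of this section we assume Corollary \ref{cor:conj} and Proposition \ref{prop:type3}. They are proved in Section \ref{sec:gen}, which uses nothing from the present section except Theorem \ref{thm:known}.

\begin{lemma}\label{lem:frob}
If $G$ has the exchange property at a core-free maximal subgroup $M\neq1$, then $|M|$ is prime and $G=V\rtimes M$ is a Frobenius group, with $V$ a faithful irreducible $M$-module.
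\end{lemma}

\begin{proof}
Let $V$ be a minimal normal subgroup of $G$. By Corollary \ref{cor:conj} and Lemma \ref{lem:unique}, there are $d(G)-1$ elements that together lie in $M$ and in no other maximal subgroup. As $V\not\leq M$, they generate $G$ modulo $V$, so $d(G/V)<d(G)$. By Proposition \ref{prop:type3}, $G$ is not of type 3. Theorem \ref{thm:known}(ii) now shows that $d(G)=2$ and $G/V$ is cyclic.

By Theorem \ref{thm:known}(iii) and Lemma \ref{lem:unique}, each non-trivial element of $M$ lies in no other maximal subgroup. In particular $G$ is a Frobenius group with complement $M$. Its kernel is nilpotent, so $V$ is abelian and $G=V\rtimes M$. Each non-trivial element of $M$ generates $G$ modulo $V$, so $|M|$ is prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exchange}]
By Lemma \ref{lem:quot} we may assume that $\Phi(G)=1$.

(1) Suppose that \eqref{eq:star} holds. Let $\mathcal A$ be the non-empty set of tuples $(x_2,\dots,x_d)\in M^{d-1}$ that extend to a generating $d$-tuple. Let $T=\langle y^p:y\notin M\rangle$, a normal subgroup of $G$ contained in $M$. By \eqref{eq:star}, $\mathcal A$ is closed under multiplying any entry by $y^p$ with $y\notin M$. Hence it is a union of cosets of $T^{d-1}$. If $T\neq1$, then $G=LT$ for some maximal subgroup $L$. Then $L\neq M$ and $L^{d-1}$ meets $\mathcal A$, against \eqref{eq:star}. So $T=1$.

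Conversely, suppose that $y^p=1$ for all $y\notin M$. Then $M$ is nilpotent by Theorem \ref{thm:known}(iv), and so abelian, since $\Phi(M)\leq\Phi(G)=1$. Let $G=\langle x_1,X\rangle$ with $X\leq M$. As $x_1$ has order $p$, the normal closure of $X$ is $M$. If $X$ were contained in a maximal subgroup $L\neq M$, then $L\cap M$ would be a normal subgroup of $LM=G$ with $X\leq L\cap M<M$. This is impossible, so \eqref{eq:star} holds.

(2) By \cite[Theorem 4.13]{alars}, (c) implies (b), and (b) trivially implies (a). Assume (a) and put $K=M_G$. By Lemmas \ref{lem:quot} and \ref{lem:frob}, $G/K=V\rtimes M/K$ is a Frobenius group, $V$ is irreducible and $|M/K|=p$ is prime. Call a pair $(a,b)$ \emph{admissible} if $a\in G\setminus M$ and $b\in M\setminus K$. Such a pair generates $G$ modulo $K$. Let $\mathcal B$ be the set of tuples $z\in K^{d-2}$ such that $\langle a,b,z\rangle=G$ for some admissible pair. By Gasch\"utz's lemma $\mathcal B$ is non-empty.

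We claim that if $z\in\mathcal B$, then $\langle a',b',z\rangle=G$ for every admissible pair $(a',b')$. Let $\langle a,b,z\rangle=G$ with $(a,b)$ admissible, and take $g\notin M$, so that $M\cap M^g=K$. Applying \eqref{eq:star} to $M$, then to $M^g$, and then to $M$ again, we find that
\[
(b^g,b,z),\qquad (b^g,b',z),\qquad (a',b',z)
\]
are generating tuples. This proves the claim.

Let $T$ be generated by the subgroups $\langle a,b\rangle\cap K$ with $(a,b)$ admissible. Every conjugate of $\langle a,b\rangle$ has the form $\langle a^k,b^k\rangle$ with $k\in K$, so $T\trianglelefteq G$. By the claim, $\mathcal B$ is a union of cosets of $T^{d-2}$. Hence a subgroup $L$ with $LT=G$ contains both an admissible pair and the entries of a member of $\mathcal B$, and so $L=G$. Therefore $T\leq\Phi(G)=1$, and every admissible pair generates a complement to $K$.

In particular $b^p=1$ for all $b\in M\setminus K$, so $K$ is nilpotent by Theorem \ref{thm:known}(iv). As $\Phi(G)=1$, $K$ is a direct product of abelian minimal normal subgroups of $G$. Let $N$ be one of these. Choose an admissible pair with $aK\in V$, and identify $E=\langle a,b\rangle$ with $V\rtimes\langle b\rangle$. The $|N|^2$ subgroups $\langle au,bv\rangle$, with $u,v\in N$, are distinct complements to $N$ in $NE$.

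If $V$ acted non-trivially on $N$, then $C_N(V)$ would be trivial and $|N|$ would be coprime to $|V|$. Each complement would then be the normaliser in $NE$ of an $N$-conjugate of $V$, and there would be at most $|N|$ of them. So $V$ centralises $N$. For $u\neq1$, the complement $\langle au,b\rangle$ gives a derivation $E\to N$ that vanishes on $b$ but not on $a$. Its restriction to $V$ is a non-zero homomorphism of irreducible $\langle b\rangle$-modules. Hence $N\cong V$, and $G=(K\times V)\rtimes\langle b\rangle$ is as in (c).
\end{proof}

\section{Generators and chains of maximal subgroups}\label{sec:gen}

In this section $S$ is a non-abelian finite simple group, $k(S)$ is its number of conjugacy classes, and $\kappa=(k(S)/|S|)^{1/2}$. Maps are composed from left to right. We need the following result of Detomi and Lucchini \cite[Theorem 2.2]{delu}, in the form given in \cite[Lemma 5]{lt}.

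\begin{theorem}\label{thm:DL}
Let $L$ be a monolithic group with non-abelian socle $N$, let $L=\langle l_1,\dots,l_d\rangle N$, and let $2\leq t\leq d$. Then $L=\langle l_1v_1,\dots,l_tv_t,l_{t+1},\dots,l_d\rangle$ for at least $\frac{53}{90}|N|^t$ tuples $(v_1,\dots,v_t)\in N^t$.
\end{theorem}

For such a group $L$, with $N=S^n$, let $\Gamma(L)$ be the group of automorphisms of $L$ that act trivially on $L/N$. By the proof of \cite[Lemma 1]{pr},
\begin{equation}\label{eq:gamma}
|\Gamma(L)|\leq n\,|\Out(S)|\,|N|.
\end{equation}
Indeed, $\Gamma(L)/N$ is the centraliser of $L/N$ in $\Out(S)\wr\Sym(n)$. By transitivity, an element of this centraliser is determined by its first coordinate and the image of the point $1$.

\begin{lemma}\label{lem:num}
We have $\kappa^2\leq 1/12$, $\ \kappa\,|\Out(S)|\leq1/\sqrt3$ and $|\Out(S)|\leq|S|/30$.
\end{lemma}

\begin{proof}
Guralnick and Robinson \cite{gr} proved that $k(S)\leq|S|^{1/2}$. This gives the first inequality for $S\neq A_5$, and the second whenever $9|\Out(S)|^4\leq|S|$. By the order formulae in \cite{atlas}, this last condition fails only for the following groups, for which both inequalities can be read off.
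\[
\begin{array}{c|ccccc}
S&A_5&A_6&\PSL_2(8)&\PSL_2(27)&\PSL_3(4)\\ \hline
|S|&60&360&504&9828&20160\\
|\Out(S)|&2&4&3&6&12\\
k(S)&5&7&9&16&10
\end{array}
\]
Since $k(S)\geq5$, the second inequality gives $|\Out(S)|^2\leq|S|/15\leq|S|^2/900$.
\end{proof}

We now go through the three types of primitive groups. Type 3 is treated in \cite[Section 3]{lmc}. We include a short proof, as we also use the value of $d(G)$.

\begin{prop}\label{prop:type3}
Let $M$ be a core-free maximal subgroup of a primitive group $G$ of type 3. Then $\mathscr D_M(G)=d(G)-1$, and $d(G)=d(G/V)$ for each minimal normal subgroup $V$.
\end{prop}

\begin{proof}
There is a monolithic group $L$ with socle $N=S^n$ such that $G$ can be identified with $\{(a,b)\in L^2:aN=bN\}$ and $M$ with the diagonal. Then $G/V\cong L$. Let $L=\langle l_1,\dots,l_d\rangle$ with $d=d(L)\geq2$, and let $\Lambda$ be the set of generating tuples in $l_1N\times\dots\times l_dN$. The group $\Gamma=\Gamma(L)$ acts on $\Lambda$.

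Suppose that any two members of $\Lambda$ with the same last $d-1$ entries lie in one $\Gamma$-orbit. Then $\Gamma$ has no more orbits on $\Lambda$ than $N$, acting by conjugation, has on $l_2N\times\dots\times l_dN$. An element $v\in N$ commutes with at most $|C_N(v)|$ elements of $l_2N$, so by the orbit-counting lemma this number is at most $k(S)^n|N|^{d-2}$. By \eqref{eq:gamma} and Lemma \ref{lem:num},
\[
|\Lambda|\leq n\,|\Out(S)|\,\kappa^{2n}|N|^d\leq|N|^d/3,
\]
contrary to Theorem \ref{thm:DL}.

So $\Lambda$ contains tuples $(a,a_2,\dots,a_d)$ and $(a',a_2,\dots,a_d)$ in different $\Gamma$-orbits. The subgroup $\langle(a,a'),(a_2,a_2),\dots,(a_d,a_d)\rangle$ of $G$ is subdirect in $L^2$ and is not the graph of an automorphism. Hence it contains $N\times N$ and equals $G$.
\end{proof}

Type 1 will be covered by the following result of Lucchini and Menegazzo \cite[Theorem 4]{lmsolv}.

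\begin{lemma}\label{lem:abelian}
Let $N$ be an abelian minimal normal subgroup of a finite group $G$, and let $G=\langle g_1,\dots,g_d\rangle N$ with $d\geq d(G)$. Then $G=\langle g_1,\dots,g_iv,\dots,g_d\rangle$ for some $i$ and some $v\in N$.
\end{lemma}

For type 2 we first consider socles that are not simple.

\begin{prop}\label{prop:lift}
Let $G$ be a monolithic group with socle $N=S_1\times\dots\times S_n\cong S^n$, where $n\geq2$. Suppose that $G=\langle H,g\rangle N$, where the subgroup $H$ has $t\leq(n+1)/2$ orbits on $\{S_1,\dots,S_n\}$. Then $G=\langle H,x\rangle$ for more than $|N|/100$ elements $x\in gN$.
\end{prop}

\begin{proof}
Let $G$ act on $\Omega=\{1,\dots,n\}$ as it does on the simple factors. Choose $x\in gN$ uniformly at random and put $Y=\langle H,x\rangle$, so that $YN=G$. Let $G_1=N_G(S_1)$, let $K$ be the almost simple group that $G_1$ induces on $S_1$, and let $\mathcal E$ be the event that $Y\cap G_1$ induces all of $K$. As $G_1=(Y\cap G_1)N$, this happens as soon as $Y\cap G_1$ induces every inner automorphism.

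\smallskip
\emph{Step 1: $\mathcal E$ has probability at least $53/90$.} Conjugation by $x$ gives isomorphisms $\xi_i\colon S_i\to S_{ig}$ for $i\in\Omega$. They are independent, and each is uniformly distributed over the $|S|$ isomorphisms that differ from conjugation by $g$ by an inner automorphism.

Form the multigraph whose vertices are the $H$-orbits on $\Omega$, with one edge for each $i\in\Omega$, joining the orbits of $i$ and $ig$. It is connected, because $\langle H,g\rangle$ is transitive. Fix a spanning tree and let $J\subseteq\Omega$ index the edges outside it, so that $|J|=n-t+1\geq2$. For each $i\in\Omega$, fix a word $w_i$ in $x^{\pm1}$ and elements of $H$ that moves $1$ to $i$ using only edges of the tree. The isomorphism $\omega_i\colon S_1\to S_i$ induced by $w_i$ depends only on the $\xi_j$ with $j\notin J$. For $j\in J$, the element $y_j=w_jxw_{jg}^{-1}$ of $Y\cap G_1$ induces
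\[
\alpha_j=\omega_j\,\xi_j\,\omega_{jg}^{-1}\in K .
\]
Conditionally on the $\xi_j$ with $j\notin J$, the $\alpha_j$ are independent and uniformly distributed over cosets of $\Inn(S_1)$. Apply Theorem \ref{thm:DL} to the almost simple group generated by two of these cosets. With probability at least $53/90$, the corresponding two $\alpha_j$ generate a group containing $\Inn(S_1)$. This completes Step 1.

If $\mathcal E$ occurs, then the projection of $Y\cap N$ to $S_1$ is $K$-invariant. Since $Y$ is transitive on $\Omega$, it follows that $Y\cap N$ is either trivial or subdirect in $N$.

\smallskip
\emph{Step 2: the probability that $\mathcal E$ occurs and $Y\cap N=1$ is less than $1/1000$.} In this case $Y\cap G_1\cong G_1/N$, so there is an epimorphism $G_1/N\to K$ sending $y_jN$ to $\alpha_j$ for all $j\in J$. The cosets $y_jN$ do not depend on $x$. Hence a given epimorphism has this property with probability at most $|S|^{-|J|}$.

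Let $m$ be the number of kernels of epimorphisms $G_1/N\to K$. Each is the centraliser of a chief factor isomorphic to $S$, so a chief series of $G_1/N$ has at least $m$ such factors. The kernel of the action of $G_1/N$ on $\Omega$ embeds in the solvable group $\Out(S)^n$. Thus $|S|^m$ divides $(n-1)!$. In particular $m<n$, and $m=0$ unless $n\geq6$. Each kernel belongs to $|\Aut(K)|\leq|\Aut(S)|$ epimorphisms. Since $n-t\geq(n-1)/2$, for $n\geq6$ the probability in question is at most
\[
n\,|\Out(S)|\,|S|^{-(n-t)}\leq\frac n{30}\,60^{-(n-3)/2}<\frac1{1000}.
\]

\smallskip
\emph{Step 3: the probability that $Y\cap N$ is a proper subdirect subgroup of $N$ is at most $1/\sqrt3$.} Such a subgroup is a product of full diagonal subgroups over the blocks of a $G$-invariant partition of $\Omega$, with blocks of size greater than $1$. Refine this to a \emph{minimal system} $\mathcal P$, that is, a $G$-invariant partition whose blocks are minimal subject to having size greater than $1$. (We allow $\mathcal P=\{\Omega\}$.) By projecting $Y\cap N$ to the blocks of $\mathcal P$, we see that $Y$ normalises a subgroup
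\[
D=\prod_{B\in\mathcal P}D_B,\qquad D_B\text{ a full diagonal subgroup of }\prod_{i\in B}S_i .
\]
To give $D$ is to give isomorphisms $\phi_{i,j}\colon S_i\to S_j$, for $i,j$ in a common block, such that $\phi_{i,j}\phi_{j,k}=\phi_{i,k}$. The $N$-conjugacy class $\mathcal X$ of $D$ corresponds to the classes of the $\phi_{i,j}$ modulo inner automorphisms. So $\mathcal X$ is a product of sets of size $|S|^{b-1}$, one for each block, where $b$ is the block size. As $YN=G$, the class $\mathcal X$ is $G$-invariant.

For a given $\mathcal P$ there are at most $|\Out(S)|$ invariant classes. To see this, fix distinct points $i,j$ in one block. By minimality, the graph formed by the $G$-translates of the edge $\{i,j\}$ has the blocks as its connected components. Hence an invariant class is determined by the class of $\phi_{i,j}$.

Since $t<n$, some $h\in H$ acts on $\Omega$ with prime order $p$. Let $c$ be its number of $p$-cycles, and let $i$ be a point that it moves. A block of size greater than $1$ containing $i$ contains a second point moved by $h$: if it contains a fixed point, then it is $h$-invariant and contains $ih$. The blocks through $i$ of different minimal systems meet only in $i$. So there are at most $pc-1$ minimal systems.

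We claim that $h$ normalises a proportion at most $\kappa^{c(p-1)}$ of the members of each invariant class $\mathcal X$. This proportion is a product of factors, one for each $\langle h\rangle$-orbit on $\mathcal P$. It suffices to show that an orbit whose blocks contain $e\geq1$ of the $p$-cycles contributes at most $\kappa^{e(p-1)}$. Note that $|S|^{-1/2}\leq\kappa$.

If the orbit consists of $p$ blocks, then $e=b$ and one of the $p$ diagonal subgroups determines the others. The factor is at most $|S|^{-(b-1)(p-1)}\leq\kappa^{b(p-1)}$.

Now let the orbit be a single block $B$, and let $\eta_j\colon S_j\to S_{jh}$ be induced by $h$. Fix $i\in B$. If $h$ normalises $D_B$, then $\phi_{i,j}\eta_j=\eta_i\phi_{ih,jh}$, and so
\[
\phi_{i,jh}=\phi_{i,ih}\,\eta_i^{-1}\phi_{i,j}\,\eta_j\qquad(j\in B).
\]
The group $\langle h\rangle$ has $b-e(p-1)$ orbits on $B$. Thus $D_B$ is determined by $\phi_{i,ih}$ together with one $\phi_{i,j}$ for each orbit not containing $i$. If $h$ has a fixed point in $B$, we take it as $i$, and the factor is at most $|S|^{-e(p-1)}$. Otherwise it is at most $|S|^{1-e(p-1)}$, which is enough unless $e(p-1)=1$.

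In the remaining case $B=\{i,j\}$ and $h$ interchanges $i$ and $j$. Then $\theta=\phi_{i,j}\eta_j$ lies in a prescribed coset of $\Inn(S_i)$ and satisfies $\theta^2=\eta_i\eta_j$. Let $\Theta$ be the set of solutions in this coset. If $\theta$ and $\theta s$ both belong to $\Theta$, then $\theta$ inverts $s$. A given $s\in\Inn(S_i)\cong S$ is inverted by at most $|C_S(s)|$ elements of the coset. Therefore
\[
|\Theta|^2\leq\sum_{s\in S}|C_S(s)|=k(S)|S|,
\]
so $|\Theta|/|S|\leq\kappa$. This proves the claim.

For $D\in\mathcal X$, the subgroup $D^x$ is uniformly distributed over $\mathcal X$, so $x$ normalises $D$ with probability $1/|\mathcal X|$. Put $u=c(p-1)$, and note that $pc-1\leq2u-1\leq3^{u-1}$ and $\kappa<1/3$. Summing over $\mathcal P$, $\mathcal X$ and the $h$-invariant $D\in\mathcal X$, we bound the probability in Step 3 by
\[
3^{u-1}|\Out(S)|\,\kappa^u\leq\kappa\,|\Out(S)|\leq1/\sqrt3 .
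\]

By the three steps, $Y=G$ with probability at least $\frac{53}{90}-\frac1{1000}-\frac1{\sqrt3}>\frac1{100}$.
\end{proof}

\begin{corollary}\label{cor:type2}
If $M$ is a core-free maximal subgroup of a monolithic group $G$ with socle $N=S^n$ and $n\geq2$, then $\mathscr D_M(G)=d(G)-1$.
\end{corollary}

\begin{proof}
Let $d=d(G)$. As $MN=G$, there are $g_1,\dots,g_d\in M$ that generate $G$ modulo $N$. For $i=1,2$, let $t_i$ be the number of orbits of $H_i=\langle g_j:j\neq i\rangle$ on the simple factors. Joining the $H_1$-orbit of each factor to its $H_2$-orbit gives a connected bipartite multigraph with $t_1+t_2$ vertices and $n$ edges. So $t_i\leq(n+1)/2$ for some $i$, and Proposition \ref{prop:lift} applies to $H_i$ and $g_i$.
\end{proof}

It remains to treat almost simple groups. When $S$ is of Lie type over a field of order $q=p^f$, we write $I$ for its group of inner-diagonal automorphisms, $\varphi$ for the standard field automorphism, and $\gamma$ for the standard graph automorphism of order $2$, if there is one. For the structure of $\Out(S)$ see \cite[Theorem 2.5.12]{gls}. We use the following standard consequence of the Lang--Steinberg theorem (compare \cite[Proposition 4.9.1]{gls}).

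\begin{enumerate}
\item[(L)] Let $\sigma$ be a Steinberg endomorphism of the adjoint algebraic group such that $I$ is the group of fixed points of $\sigma^k$. Then each element of order $k$ in the coset $\sigma I\subseteq\Aut(S)$ is $I$-conjugate to $\sigma$.
\end{enumerate}

As usual, the sign $\epsilon=+$ refers to linear groups and $\epsilon=-$ to unitary groups.

\begin{lemma}\label{lem:torus}
Let $S=\PSL^\epsilon_m(q)$ with $m\geq3$, and let $h\in\Aut(S)$ satisfy $|h|\geq3$ and $\langle h\rangle\cap I=1$. Then there is a cyclic subgroup $T$ of $I=\PGL_m^\epsilon(q)$ such that $TS=I$ and $S\leq\langle T\cap S,h\rangle$.
\end{lemma}

\begin{proof}
The group $\Aut(S)/I$ is $C_f\times C_2$ if $\epsilon=+$, and $C_{2f}$ if $\epsilon=-$. So $f\geq3$ in the linear case and $f\geq2$ in the unitary case. This excludes all the exceptions in the results on overgroups quoted below (see also \cite[Section 2.3]{flnr}). It suffices to find a cyclic subgroup $T$ with $TS=I$ and an $I$-conjugate $h'$ of $h$ such that $T_0=T\cap S$ and $T_0^{h'}$ generate $S$.

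First let $\epsilon=-$ and let $m$ be even. Take for $T$ the image of $\GU_1(q^{m-1})\times\GU_1(q)$. It is cyclic, and $TS=I$ because every determinant occurs. By \cite[Theorem 1.1]{msw}, $T_0$ lies in a unique maximal subgroup $L$ of $S$, the stabiliser of a non-degenerate $1$-space. The $S$-conjugates of $h$ generate a group containing $S$, so one of them, $h'$, does not normalise $L$. Then $\langle T_0,T_0^{h'}\rangle=S$.

In all other cases, take for $T$ the image of the Singer subgroup $\GL^\epsilon_1(q^m)$. Again $TS=I$. For each prime $r$ dividing $m$, let $L_r$ be the image in $I$ of the field extension subgroup $\GL^\epsilon_{m/r}(q^r).r$ containing this Singer subgroup. By \cite{ber} and \cite[Lemma 2.12]{bgk}, every maximal subgroup of $S$ containing $T_0$ is one of the groups $L_r\cap S$.

Let $s$ be a primitive prime divisor of $q^m-1$ if $\epsilon=+$, and of $q^{2m}-1$ if $\epsilon=-$. The Sylow $s$-subgroup $U$ of $T_0$ is a Sylow subgroup of $I$, and $N_I(U)=T.m\leq L_r$. If $T_0^{h'}\leq L_r$, then $U^{h'}$ is one of the $|L_r:N_I(U)|$ Sylow $s$-subgroups of $L_r$. This holds for at most $|L_r|$ elements $h'\in hI$. So it is enough to prove that
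\[
\rho:=|I:C_I(h)|\Big/\sum_r|L_r|>1 .
\]
We have $|I|>\frac12q^{m^2-1}$, $\ |L_r|<2rq^{m^2/r-1}$ and $\sum_r r\leq m$.

If $\epsilon=+$, take a power of $h$ whose order $k$ is $4$ or an odd prime. By (L) its centraliser in $I$ is $\PGL_m^\pm(q^{1/k})$, so $|C_I(h)|<q^{(m^2-1)/3}$. Since $r\geq2$ and $q\geq8$, we get $\rho>q^{(m^2+2)/6}/(4m)>1$.

If $\epsilon=-$, so that $m$ is odd, take a power of $h$ of prime order $k$. For $k$ odd its centraliser in $I$ is $\PGL^-_m(q^{1/k})$, by (L). For $k=2$ it is a graph automorphism, with centraliser of order $|\mathrm{Sp}_{m-1}(q)|$ \cite[Table 4.5.1 and Proposition 4.9.2]{gls}. In both cases $|C_I(h)|<q^{m(m-1)/2}$. Since $r\geq3$ and $q\geq4$, we get $\rho>q^{(m^2+3m)/6}/(4m)>1$.
\end{proof}

\begin{prop}\label{prop:as}
If $M$ is a core-free maximal subgroup of an almost simple group $G$, then $\mathscr D_M(G)=d(G)-1$.
\end{prop}

\begin{proof}
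Let $S=\soc(G)$, $Q=G/S$, $R=M\cap S$ and $d=d(G)$. Then $M$ maps onto $Q$, and $R\neq1$ by \cite{lps}. Assume that the conclusion is false. By Theorem \ref{thm:known}(iii), $Q$ is not cyclic. So $d=d(Q)$, and $S$ is of Lie type (we regard $A_6$ as $\PSL_2(9)$). Call an element of $Q$ \emph{basic} if it is an entry of a generating $d$-tuple of $Q$. Basic elements are non-trivial.

Let $Q=\langle u_1,\dots,u_d\rangle$, let $G_1$ be the preimage of $\langle u_1\rangle$ in $G$, and let $h\in M$ be any preimage of $u_2$. Then
\begin{equation}\label{eq:disjoint}
\langle h\rangle\cap G_1=1 .
\end{equation}
Otherwise Theorem \ref{thm:known}(iii), applied to $G_1$, gives an element $x$ with $G_1\leq\langle x,h\rangle$. Then $G$ is generated by $x$, $h$ and preimages in $M$ of $u_3,\dots,u_d$, against our assumption. From \eqref{eq:disjoint} we deduce:
\begin{enumerate}[(A)]
\item $\langle u_1\rangle\cap\langle u_2\rangle=1$ for every generating $d$-tuple $(u_1,\dots,u_d)$ of $Q$;
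\item every preimage in $M$ of a basic element $u$ has order $|u|$.
\end{enumerate}

\smallskip
\emph{Step 1: there is no basic involution, and if there is a basic element of order $3$, then the Sylow $2$-subgroups of $S$ have class at most $2$.} Let $u$ be basic of prime order, with preimage $h\in M$. Its non-trivial powers are basic too. By (B) and Theorem \ref{thm:known}(iv), applied to $R\langle h\rangle$, the group $R$ is nilpotent. Let $P\neq1$ be a Sylow $r$-subgroup of $R$. Each non-trivial characteristic subgroup of $P$ has normaliser $M$ in $G$, and so normaliser $R$ in $S$. In particular $P$ is a Sylow subgroup of $S$. If $r$ were odd, $S$ would have a normal $r$-complement by the Glauberman--Thompson theorem \cite[Theorem 8.3.1]{gor}. So $R$ is a self-normalising Sylow $2$-subgroup of $S$, and it is non-abelian by Burnside's transfer theorem.

If $|u|=2$, then (B) shows that $h$ inverts every element of $R$, so $R$ is abelian, a contradiction. If $|u|=3$, then (B) gives $C_R(h)=1$. A finite group with a fixed-point-free automorphism of order $3$ has class at most $2$ \cite{neu}, and Step 1 follows.

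\smallskip
\emph{Step 2: $S$ is not $\PSL^\epsilon_m(q)$ with $m\geq3$.} Suppose that it is. The group $O=I/S$ is cyclic. Put $D=Q\cap O$. If $Q/D$ is not cyclic, then $\epsilon=+$ and the image of $Q$ in $\Out(S)/O=\langle\varphi\rangle\times\langle\gamma\rangle$ has the form $\langle\varphi^i\rangle\times\langle\gamma\rangle$. By Gasch\"utz's lemma there is a basic element in $\gamma O$. As $\gamma$ inverts $O$, this element is an involution, contrary to Step 1.

So $Q/D$ is cyclic, $d=2$ and $Q=\langle u_1,u_2\rangle$ with $\langle u_1\rangle=D$. Let $h\in M$ be a preimage of $u_2$. Then $\langle h\rangle\cap I=1$ by \eqref{eq:disjoint}, and $|h|\geq3$ by Step 1. Take $T$ as in Lemma \ref{lem:torus} and let $x$ generate $T\cap G$. Then $\langle x\rangle S=I\cap G$ and $S\leq\langle x,h\rangle$. Hence $G=\langle x,h\rangle$, against our assumption.

\smallskip
\emph{Step 3: the other groups of Lie type.} For these groups $\Out(S)=A\times Z$, where $A\leq\Sym(4)$, $Z$ is cyclic, and the following hold.
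\begin{itemize}
\item If $3$ divides $|A|$, then $S$ is of type $D_4$, $E_6$ or ${}^2E_6$.
\item If $a\in A$ has order $4$, then $S=\mathrm P\Omega^\pm_{2m}(q)$ with $q$ odd, $a^2\in I/S$ and $|Z|=f$. In minus type $f$ is odd, and in plus type $Z$ is generated by $\varphi$ or $\varphi\gamma$.
\end{itemize}
In the first case the Weyl group of $S$ contains $W(D_4)=2^3\rtimes\Sym(4)$, whose Sylow $2$-subgroups have class $3$. So, by Step 1, every basic element lying in $A$ has order $4$.

Let $B=Q\cap A$ and let $\langle\zeta\rangle\cong Q/B$ be the projection of $Q$ to $Z$. Lifting $(\zeta,1,\dots,1)$ by Gasch\"utz's lemma, we find a basic element $a\in B$. It has order $4$, so $B$ is $\langle a\rangle$, a dihedral group $\langle s_1,s_2\rangle$ of order $8$ generated by two involutions, or $\Sym(4)$.

In the last two cases $B$ is self-normalising in $\Sym(4)$, so $Q=B\times\langle\zeta\rangle$. If $B=\Sym(4)$, then $Q=\langle(1\,2),(2\,3\,4)\zeta\rangle$. If $B$ is dihedral, then $Q=\langle s_1,s_2\zeta\rangle$ for $|\zeta|$ odd, while $d=3$ and $Q=\langle s_1,s_2,\zeta\rangle$ for $|\zeta|$ even. Each case gives a basic involution.

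Thus $B=\langle a\rangle$, $d=2$ and $Q=\langle a,b\zeta\rangle$ for some $b\in N_A(B)$. If $b\notin B$, then $b$ and $ab$ are involutions, so the generators $b\zeta$ and $ab\zeta$ both have square $\zeta^2$. By (A) they are involutions, contrary to Step 1. So $Q=\langle a\rangle\times\langle\zeta\rangle$. Now (A), applied to $(\zeta,a\zeta)$, gives $\zeta^4=1$. Since $\zeta$ is basic, it has order $4$.

It follows that $S=\mathrm P\Omega^+_{2m}(q)$, that $4$ divides $f$, and that $\zeta^2=\varphi^{f/2}$. Let $h\in M$ be a preimage of the basic element $a\zeta$. By (B), $h^2$ is an involution in $\varphi^{f/2}I$, so by (L) it is conjugate to $\varphi^{f/2}$. Hence $a^2\zeta^2$ is conjugate in $\Out(S)$ to the central element $\zeta^2$. This gives $a^2=1$, the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Let $H=H_\ell<\dots<H_0=G$ be a chain as in the definition. We show by induction on $|G|$ that, for every $d\geq d(G)$, some generating $d$-tuple of $G$ has at most $\ell$ entries outside $H$. We may assume that $1\leq\ell<d$. By induction and Gasch\"utz's lemma we may also assume that $H_G=1$.

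For a minimal normal subgroup $N$ of $G$, let $i(N)<\ell$ be the largest index $i$ with $N\leq H_i$. For this index $H_{i+1}N=H_i$. For every $j$, the subgroup $H_{j+1}N$ is equal to or maximal in $H_jN$. So $HN/N$ is $\ell'$-maximal in $G/N$ for some $\ell'\leq\ell-1$, and by induction there are $g_1,\dots,g_d$ with
\begin{equation}\label{eq:ind}
G=\langle g_1,\dots,g_d\rangle N,\qquad g_\ell,\dots,g_d\in H .
\end{equation}
If $N$ is abelian, Lemma \ref{lem:abelian} finishes the proof. So we assume that the minimal normal subgroups $N_1,\dots,N_m$ of $G$ are all non-abelian. If $\ell=1$, then $G$ is primitive of type 2 or 3. We apply Proposition \ref{prop:type3}, Corollary \ref{cor:type2} or Proposition \ref{prop:as}, and add trivial entries if $d>d(G)$. From now on let $\ell\geq2$.

If $i(N_j)=i$, then $N_j$ is transitive on the cosets of $H_{i+1}$ in $H_i$. Two commuting transitive permutation groups are regular, and each is the centraliser of the other. So three non-abelian transitive groups cannot commute pairwise. Hence each index $i$ arises from at most two of the $N_j$, and $m\leq2\ell$.

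Choose $N\cong S^n$ among the $N_j$ with the largest number $n$ of simple factors. Put $C=C_G(N)$ and $L=G/C$, a monolithic group with socle $NC/C\cong N$. We claim that the kernel of any epimorphism $G\to L$ is one of the groups $C_G(N_j)$. This is clear if some $N_j$ is not in the kernel, since $N_j$ then maps isomorphically onto $\soc(L)$. Otherwise $S^n$ is a chief factor of $G/\soc(G)$, which embeds in $\prod_j\Out(N_j)$. Each $\Out(N_j)$ is an extension of a solvable group by a symmetric group of degree at most $n$. So $|S|^n$ divides $n!$, which is impossible because $2^n$ does not. This proves the claim.

Take $g_1,\dots,g_d$ as in \eqref{eq:ind}, and for $v=(v_1,\dots,v_\ell)\in N^\ell$ put
\[
Y_v=\langle g_1v_1,\dots,g_\ell v_\ell,g_{\ell+1},\dots,g_d\rangle .
\]
By Theorem \ref{thm:DL}, we have $Y_vC=G$ for at least $\frac{53}{90}|N|^\ell$ choices of $v$. For such a $v$, the subgroup $Y_v\cap N$ is normal in $G$, so either $Y_v=G$ or $Y_v$ is a complement to $N$. Each complement arises from at most one $v$.

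A complement $Y$ to $N$ with $YC=G$ defines an epimorphism
\[
\psi_Y\colon G\to G/N\cong Y\to G/C=L .
\]
It agrees with the natural map modulo $\soc(L)$, and $Y$ is the set on which the two maps agree exactly. Two such epimorphisms with the same kernel differ by an element of $\Gamma(L)$. By the claim, \eqref{eq:gamma} and Lemma \ref{lem:num}, the number of these complements is at most
\[
2\ell\,n\,|\Out(S)|\,|N|\leq\frac{\ell}{15}|N|^2<\frac{53}{90}|N|^\ell .
\]
Therefore $Y_v=G$ for some $v$. Since $g_{\ell+1},\dots,g_d\in H$, the proof is complete.
\end{proof}

\end{document}
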